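\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\qd}{\operatorname{qd}}
\newcommand{\E}{\mathbb E}

\title{A short proof of the Bandelt--Dress conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quartet distance between two binary phylogenetic trees is the number of
sets of four leaves that they resolve differently.  We give a short,
self-contained proof that its maximum $M_n$ over trees with $n$ leaves
satisfies
\[
 \frac23\binom n4\leq M_n\leq\frac{n^4}{36},
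\]
and hence of the Bandelt--Dress conjecture, recently established by Pachter
and by Gr\"unewald and Huang.  The proof deletes the path between two leaves
and uses, twice, the fact that the square of a covariance is nonnegative.
\end{abstract}

\section{Introduction}

Estabrook, McMorris, and Meacham proposed comparing two phylogenetic trees
through their four-leaf subtrees \cite{EMM}.  Each set of four leaves can be
resolved in three ways, so a tree and a randomly labelled second tree
disagree, on average, on two thirds of these sets.  Bandelt and Dress
conjectured in 1986 that asymptotically no pair of trees does worse \cite{BD}.

Alon, Snir, and Yuster bounded the proportion of disagreements by $9/10+o(1)$
\cite{ASY}.  With flag algebras, Alon, Naves, and Sudakov lowered this to
$0.69+o(1)$ and settled the case of two caterpillars \cite{ANS}.  In the other
direction, Chor, Erd\H{o}s, and Komornik computed the exact distance for an
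explicit pair of balanced trees, for which the proportion tends to $2/3$ from
above \cite{CEK}.

Two proofs of the conjecture appeared in 2026.  Pachter \cite{Pachter} passes
from arbitrary trees to caterpillars using random planar embeddings and an
analysis of five-leaf trees.  He then appeals to the caterpillar theorem of
\cite{ANS} or, alternatively, to the nonnegativity of the Bergsma--Dassios
sign covariance \cite{BD14,DHS}.  Gr\"unewald and Huang \cite{GH} introduce a
quartet covariance of two trees and expand it by inclusion--exclusion over
edges and two-edge paths.  By determinant identities and a comparison of
coefficients, they rearrange the expansion into four families of weighted
squares.

We give a direct proof that needs neither a reduction to caterpillars nor an
expansion over edges, and that quotes no earlier result.

\begin{definition}[trees and displayed quartets]\label{def:tree}
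Let $X$ be a set of size $n\geq4$.  A \emph{binary phylogenetic tree} on $X$,
or simply a \emph{tree}, has leaf set $X$ and all other vertices of degree
three.  Four distinct leaves can be divided into two pairs in three ways.  For
exactly one such pairing $ab|cd$, the path from $a$ to $b$ shares no vertex
with the path from $c$ to $d$.  This is the quartet that the tree
\emph{displays} on these leaves.
\end{definition}

\begin{definition}[quartet distance]\label{def:distance}
The \emph{quartet distance} $\qd(T_1,T_2)$ is the number of four-element
subsets of $X$ on which the trees $T_1$ and $T_2$ display different quartets.
Its largest value over all pairs of trees on $X$ is denoted $M_n$.
\end{definition}

\begin{theorem}\label{thm:main}
For every $n\geq4$,
\[
 \frac23\binom n4\leq M_n\leq\frac{n^4}{36}.
\]
In particular, $M_n=\left(\frac23+o(1)\right)\binom n4$.
\end{theorem}

Put differently, if four leaves are drawn at random with replacement, the
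probability that they are distinct and resolved differently by the two trees
never exceeds $2/3$.  The bound itself also follows from the inequality of
Gr\"unewald and Huang; our contribution is the proof.

There are two ingredients.  The first is that, once $c$ and $d$ are fixed, the
condition $ab|cd$ says that $a$ and $b$ lie in the same block of a partition
(Figure~\ref{fig:path}).  This is familiar from algorithms for counting
quartets; see, for example, \cite{HM}.  The second is a standard inequality
for comparing two partitions, a finite case of the nonnegativity of the
Hilbert--Schmidt independence criterion \cite{GBSS}.  We apply the inequality
once to each side of the quartet, and the unwanted terms cancel when the
results are added.

\begin{figure}[t]
 \centering
 \begin{tikzpicture}[x=1cm,y=1cm]
  \draw[very thick] (0,0)--(9,0);
  \fill (0,0) circle (2pt) node[left] {$c$};
  \fill (9,0) circle (2pt) node[right] {$d$};
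  \foreach \x/\j in {1.5/1,3.5/2,5.5/3,7.5/4}{
   \fill (\x,0) circle (2pt);
   \draw (\x,0)--(\x,-0.4);
   \draw[fill=black!6] (\x,-0.4)--++(-0.75,-1.2)--++(1.5,0)--cycle;
   \node at (\x,-1.2) {$A_{\j}$};
  }
  \fill (3.15,-1.6) circle (1.6pt) node[below] {$\strut a$};
  \fill (3.85,-1.6) circle (1.6pt) node[below] {$\strut b$};
 \end{tikzpicture}
 \caption{Deleting the path from $c$ to $d$ divides the other leaves into
 blocks.  The tree displays $ab|cd$ exactly when $a$ and $b$ share a block.}
 \label{fig:path}
\end{figure}

\section{Quartet weights and the path decomposition}

From now on the leaves $a,b,c,d$ need not be distinct.  The path from a leaf
to itself consists of that leaf alone.

\begin{definition}[quartet weight]\label{def:weight}
Given a tree $T$, set $f_T(ab|cd)=0$ if at least three of $a,b,c,d$ are equal.
Otherwise set
\[
 f_T(ab|cd)=
 \begin{cases}
  \phantom{-}2/3,&\text{if the paths from $a$ to $b$ and from $c$ to $d$ are
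  vertex-disjoint},\\
  -1/3,&\text{if they meet}.
 \end{cases}
\]
\end{definition}

The weight is unchanged if we swap the two pairs, or the two leaves in a pair.
Unless three of the leaves are equal, exactly one of the three pairings has
weight $2/3$.  For distinct leaves it is the displayed quartet.  If, say,
$a=b\notin\{c,d\}$, it is $ab|cd$, whatever the tree: the leaf $a$ is not on
the path from $c$ to $d$, while in the other two pairings it is on both paths.
Hence, for all $a,b,c,d\in X$,
\begin{equation}\label{eq:three-term}
 f_T(ab|cd)+f_T(ac|bd)+f_T(ad|bc)=0.
\end{equation}

\begin{definition}[block functions]\label{def:block}
For $A\subseteq X$, let $e_A(a,b)$ be $1$ if both $a$ and $b$ belong to $A$,
and $0$ otherwise.  A \emph{block function} on $X^2$ is a real constant plus a
nonnegative linear combination of the functions $e_A$.
\end{definition}

An average of block functions is again a block function.

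\begin{lemma}[path decomposition]\label{lem:path}
For any fixed $c,d\in X$, the map $(a,b)\mapsto f_T(ab|cd)$ is a block
function.
\end{lemma}

\begin{proof}
Suppose $c\ne d$.  Delete the vertices of the path from $c$ to $d$, and let
$A_1,\ldots,A_m$ be the subsets of $X$ in the remaining components.  The path
from $a$ to $b$ avoids the deleted vertices exactly when $a$ and $b$ lie in
the same $A_j$.  Three of the four leaves are equal exactly when $a=b=c$ or
$a=b=d$.  So the map is
\[
 -\tfrac13+e_{A_1}+\cdots+e_{A_m}+\tfrac13e_{\{c\}}+\tfrac13e_{\{d\}}.
\]
If $c=d$, the map is $\frac23e_{X\setminus\{c\}}$.
\end{proof}

\section{The covariance inequality}

We write $\E$ for the average over independent, uniformly chosen leaves.
Subscripts, when present, name the leaves being averaged.  For $A\subseteq X$,
put $p(A)=|A|/n$.

\begin{definition}[covariance form]\label{def:form}
For real functions $u(a,b)$ and $v(a,b)$ on $X^2$, let
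\[
 H(u,v)=\E_{a,b}[uv]-2\,\E_a\bigl[(\E_bu)(\E_bv)\bigr]
        +(\E_{a,b}u)(\E_{a,b}v).
\]
\end{definition}

\begin{lemma}[covariance inequality]\label{lem:covariance}
If $u$ and $v$ are block functions, then $H(u,v)\geq0$.
\end{lemma}

\begin{proof}
The form $H$ is bilinear and vanishes when either argument is constant.  It
therefore suffices to note that
\begin{equation}\label{eq:square}
\begin{aligned}
 H(e_A,e_B)&=p(A\cap B)^2-2\,p(A\cap B)\,p(A)\,p(B)+p(A)^2p(B)^2\\
 &=\bigl(p(A\cap B)-p(A)\,p(B)\bigr)^2.
\end{aligned}
\end{equation}
\end{proof}

\section{The two-step averaging argument}

\begin{definition}[averaged weights]\label{def:averages}
Fix trees $T_1,T_2$ on $X$.  For $i=1,2$, write $f_i=f_{T_i}(ab|cd)$ and
\[
 g_i(a,b,c)=\E_d\,f_{T_i}(ab|cd),\qquad
 h_i(a,b)=\E_{c,d}\,f_{T_i}(ab|cd).
\]
Set
\[
 \alpha=\E[f_1f_2],\qquad \beta=\E[g_1g_2],\qquad \gamma=\E[h_1h_2].
\]
\end{definition}

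\begin{proposition}[nonnegative correlation]\label{prop:positive}
For every pair of trees, $\alpha\geq0$.
\end{proposition}

\begin{proof}
First fix $a$ and $b$.  By Lemma~\ref{lem:path} and the symmetry between the
two pairs, $f_1$ and $f_2$ are block functions of $(c,d)$.  Applying
Lemma~\ref{lem:covariance} to them and averaging over $a,b$ gives
\begin{equation}\label{eq:first}
 \alpha-2\beta+\gamma\geq0.
\end{equation}

Next fix $c$.  Then $g_1$ and $g_2$ are block functions of $(a,b)$, because
they are averages over $d$ of the functions in Lemma~\ref{lem:path}.  If we
average \eqref{eq:three-term} over $b,d$, its first and third terms both
become $\E_b\,g_i(a,b,c)$ and its second becomes $h_i(a,c)$.  If we average it
over $a,b,d$, all three terms become $\E_{a,b}\,g_i(a,b,c)$.  Thus
\[
 \E_b\,g_i(a,b,c)=-\tfrac12h_i(a,c),\qquad \E_{a,b}\,g_i(a,b,c)=0.
\]
Applying Lemma~\ref{lem:covariance} to $g_1,g_2$ and averaging over $c$ now
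gives
\begin{equation}\label{eq:second}
 \beta-\tfrac12\gamma\geq0.
\end{equation}
Adding twice \eqref{eq:second} to \eqref{eq:first} yields $\alpha\geq0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a quadruple $(a,b,c,d)\in X^4$, sum the product of the weights in $T_1$
and $T_2$ over the three pairings.  By symmetry, the average of this sum is
$3\alpha$.  The sum is $0$ for the $4n^2-3n$ quadruples with at least three
equal entries.  It is $-\frac29-\frac29+\frac19=-\frac13$ for the
$24\qd(T_1,T_2)$ quadruples of distinct leaves on which the trees disagree.
For every other quadruple the same pairing has weight $2/3$ in both trees, and
the sum is $\frac49+\frac19+\frac19=\frac23$.  Therefore
\begin{equation}\label{eq:count}
 3\alpha n^4=\tfrac23\,(n^4-4n^2+3n)-24\qd(T_1,T_2).
\end{equation}
Since $\alpha\geq0$ by Proposition~\ref{prop:positive}, it follows that
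$\qd(T_1,T_2)\leq n^4/36$.

The lower bound is the usual random relabelling argument.  Permute the labels
of $T_2$ uniformly at random.  The distribution of the resulting tree is
invariant under permutations of any four given labels, so each of the three
quartets on those labels is displayed with probability $1/3$.  The expected
distance from $T_1$ is then $\frac23\binom n4$, and some labelling achieves at
least this.

Finally, $\frac23\binom n4=n(n-1)(n-2)(n-3)/36$, so the ratio of the two
bounds tends to $1$.
\end{proof}

\section{Discussion}

For binary trees, the quartet covariance of Gr\"unewald and Huang equals
$\frac92\alpha$, so Proposition~\ref{prop:positive} is the binary case of
their inequality \cite{GH}.  The corresponding quantity for two real random
variables is the sign covariance $\tau^*$ \cite{BD14}.  In that setting,
Bergsma and Dassios \cite{BD26} also average a quartet weight over some of its
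arguments.  In our notation, they split $\alpha$ into $\alpha-2\gamma$ and
$2\gamma$, and they prove both parts nonnegative by matrix calculations and a
sum-of-squares certificate.  The argument above is short because it passes
through the three-leaf average $\beta$.  In the splitting
\begin{equation}\label{eq:split}
 \alpha=(\alpha-2\beta+\gamma)+2\left(\beta-\tfrac12\gamma\right),
\end{equation}
each bracket is visibly an average of sums of squares.

The same splitting shows that little is lost in Theorem~\ref{thm:main}; the
rest of this section is not needed for its proof.  When $n$ is a power of two,
the formula of Chor, Erd\H{o}s, and Komornik \cite{CEK} gives a pair of trees
at distance $n^4/36-\frac56n^2\log_2n+O(n^2)$.  A version of their
construction works for every $n$, and \eqref{eq:split} lets us estimate its
distance without enumerating quartets.

\begin{proposition}[near-extremal pairs]\label{prop:sharp}
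For $n\geq4$ and $k=\lceil\log_2n\rceil$, there are trees $T_1,T_2$ on $n$
leaves with
\[
 \qd(T_1,T_2)\geq\frac{n^4}{36}-7k^2n^2.
\]
\end{proposition}

\begin{proof}
Take $X=\{1,\ldots,n\}$.  Build two rooted trees by splitting $X$ repeatedly
until only singletons remain, and then suppress the roots.  For $T_1$, split
each set into a lower and an upper half, with sizes differing by at most one.
For $T_2$, list the set in increasing order and separate the odd positions
from the even ones.  Both rooted trees have depth at most $k$.  Every edge of
$T_1$ has an interval on one side, and every edge of $T_2$ has on one side the
elements of $X$ in a residue class.

If $A$ is an interval and $B$ is such a class modulo $q$, then $|A\cap B|$ is
within $1$ of $|A|/q$ and $|B|$ is within $1$ of $n/q$.  Hence
\[
 |p(A\cap B)-p(A)\,p(B)|\leq\frac2n,
\]
and complementing $A$ or $B$ leaves the left side unchanged.

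Every set used in the proof of Lemma~\ref{lem:path} is one side of an edge.  A
path between leaves has at most $2k-2$ interior vertices, so the coefficients
of the functions $e_A$ in that proof total at most $2k$.  Both properties
survive averaging.  By \eqref{eq:square}, each bracket in \eqref{eq:split} is
therefore at most $(2k)^2(2/n)^2$, and $\alpha\leq48k^2/n^2$.  Now
\eqref{eq:count} gives
\[
 \qd(T_1,T_2)=\frac{n^4-4n^2+3n}{36}-\frac{\alpha n^4}{8}
 \geq\frac{n^4}{36}-\frac{n^2}{9}-6k^2n^2
 \geq\frac{n^4}{36}-7k^2n^2.\qedhere
\]
\end{proof}

Pachter's explicit estimate is $M_n\leq\frac23\binom n4+\frac{13}{9}n^3$ for
$n\geq8$ \cite{Pachter}.  Theorem~\ref{thm:main} and
Proposition~\ref{prop:sharp} together determine the correct coefficient of
$n^3$:
\[
 M_n=\frac23\binom n4+\frac{n^3}{6}+O(n^2\log^2n).
\]

\end{document}
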